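\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\REV}{\mathsf{Rev}}
\newcommand{\BREV}{\mathsf{BRev}}
\newcommand{\EREV}{\mathsf{ERev}}
\newcommand{\AREV}{\mathsf{ARev}}
\newcommand{\TREV}{\mathsf{TRev}}
\newcommand{\CORE}{\mathsf{Core}}
\newcommand{\TAIL}{\mathsf{Tail}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Revenue Maximization for Multiple Buyers with Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a seller with $m$ items and $n$ buyers whose valuations have both complements and substitutes. Each buyer is described by a hypergraph on the items with independent random edge weights. Edges have at most $k$ items, and an item lies in at most $d$ edges of any one buyer. For a single buyer, Eden, Feldman, Friedler, Talgam-Cohen, and Weinberg \cite{eden} show that a simple mechanism is an $O(d)$-approximation to the optimal revenue. They ask whether simple mechanisms remain approximately optimal for multiple buyers, and note that this is open even for $d=1$.

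We answer this question. For any number of buyers and any $d$, the better of two deterministic sequential posted-price mechanisms is a $(56k+40)$-approximation to the optimal Bayesian incentive compatible mechanism. For explicitly given distributions, an $O(k)$-approximation of this form is computable in polynomial time. Known lower bounds for packing problems imply that, already for $d=1$, the ratio is optimal up to a constant among polynomial-time mechanisms unless $\mathsf{NP}\subseteq\mathsf{BPP}$, and up to $O(\log k)$ among all sequential mechanisms. For a single buyer we obtain a $24$-approximation with no restriction on $k$ or $d$. Our starting point is the idea, due to Bateni, Dehghani, Hajiaghayi, and Seddighin \cite{bateni} for correlated items, of applying the core decomposition to the independent features behind the values. We prove a version of this decomposition whose tail only uses prices that a seller of items can enforce.
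\end{abstract}

\section{Introduction}
Consider an auctioneer who sells spectrum licenses to several firms. A firm may need a few adjacent licenses to launch a service, so these licenses are worth more together than apart. The firm may also be unable to launch all of its services, so some groups of licenses are substitutes for others. The auctioneer knows the distribution of the value of each service to each firm. How should she sell the licenses to maximize her revenue? Optimal mechanisms are randomized and very complicated even for one additive buyer, so the usual goal is a simple mechanism with a provable share of the optimal revenue. Such mechanisms are well understood when there are no complements \cite{chms,bilw,yao,rw,cm,cz}.

Eden et al.\ \cite{eden} brought complements into this theory. In their model a buyer has an independent random weight for each edge of a hypergraph on the items. His value for a set is the total weight of the edges inside its best feasible subset. They prove that selling the items separately or as one bundle is a $(4d+16)$-approximation for a single buyer, where $d$ is the maximum degree of the hypergraph. They then pose the following problem.
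\begin{itemize}
\item \textit{``The obvious direction for future work would be to see whether simple mechanisms remain approximately optimal for multiple buyers with complementarity degree $d$. Doing so would likely require at least one substantial innovation beyond the ideas in this paper, as even the $d=1$ case remains open [\dots].''}
\end{itemize}

In this work we solve the problem. The answer is governed by the size $k$ of the largest edge. Posted prices give an $O(k)$-approximation for any number of buyers, however large the degree is. For instance, they give a constant factor for arbitrary pairwise complementarities, where the earlier guarantee was $O(m)$ and held for one buyer only. On the other hand, no sequential mechanism has a guarantee in terms of $d$ alone.

We approach complements as a form of correlation. Bateni et al.\ \cite{bateni} study an additive buyer whose item values are linear combinations of independent features. They turn the features into goods, apply the core decomposition to these goods, and carry the resulting bound back to the original auction. A hypergraph valuation has the same structure one level up: the values of the \emph{bundles} are correlated sums of independent features, namely the edge weights. We follow the same three steps, and the main work lies in making the last step lose only a constant factor.

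\section{Related Work}
The core decomposition is due to Li and Yao \cite{ly}. Babaioff et al.\ \cite{bilw} use it to prove that selling separately or as one bundle is a constant approximation for an additive buyer with independent items. Rubinstein and Weinberg \cite{rw} extend this to a subadditive buyer, and Bateni et al.\ \cite{bateni} extend it to common base-value distributions. The latter work does not consider complements.

For multiple buyers, constant approximations by simple mechanisms were found for unit-demand buyers \cite{chms}, additive buyers \cite{yao,cdw}, and matroid buyers \cite{cm}. Cai and Zhao \cite{cz} prove such a result for XOS buyers over independent items, which is the case $k=1$ of our model, and Cai, Oikonomou, and Zhao \cite{coz} make it algorithmic. One of our two mechanisms, anonymous item prices with entry fees, is taken from \cite{cz}. So is the use of thresholds that are a sum of an item term and a buyer term. Choosing thresholds by ex ante probabilities goes back to \cite{cm}, and treating a buyer's favorite coordinate separately goes back to \cite{cdw}.

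Hypergraph valuations and their maxima were first studied for welfare \cite{abdr,mph}. For that objective, posted item prices are an $O(k)$-approximation \cite{fgl,dfkl}. We borrow from these works the rule of pricing an item in proportion to the contribution of the edges that contain it. Their guarantees count the utility of the buyers, and so do not bound the revenue. For revenue, besides \cite{eden}, Cai, Devanur, Goldner, and McAfee \cite{cdgm} give an $O(\min\{d,k\})$-approximation for a single buyer in a different model, in which complementarities are proportional to item values. We know of no earlier revenue guarantee for simple mechanisms with multiple buyers in the model of \cite{eden}.

Our analysis of the tail passes through single-minded buyers, whose optimal mechanisms are studied in \cite{fedex,dgssw}. It compares the utility of a type with that of a scaled type, a device familiar from \cite{rw,ctt}. It also uses the median threshold of Samuel-Cahn \cite{sc} in a situation close to the augmented prophet inequality of Immorlica, Singla, and Waggoner \cite{isw}. Our lower bounds are short consequences of \cite{fpt,lst,eden}.

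\section{Results and Techniques}
Our mechanisms visit the buyers once, in an arbitrary given order. In the first one, a buyer may purchase at most one of his edges that is still available, at a posted price. In the second one, every item has a fixed price that is the same for all buyers, and a buyer who pays an entry fee may purchase any of the remaining items. We write $\EREV$ and $\AREV$ for the best revenues of these two formats, and $\REV$ for the optimal revenue.

\begin{theorem}\label{thm:main}
For any number of buyers whose edges have at most $k$ items,
$$\REV\le 40(k+1)\,\EREV+16k\,\AREV\le(56k+40)\max\{\EREV,\AREV\}.$$
\end{theorem}

\begin{theorem}\label{thm:alg}
For explicitly given distributions, there is a randomized polynomial-time mechanism with expected revenue $\Omega(\REV/k)$ that has one of these two formats for every outcome of its coins.
\end{theorem}

The factor $k$ comes entirely from competition between buyers. With one buyer it disappears, and the second mechanism becomes a price for the grand bundle, whose best revenue is $\BREV$.

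\begin{theorem}\label{thm:single}
For one buyer with an arbitrary hypergraph, $\REV\le 16\,\EREV+8\,\BREV$.
\end{theorem}

The degree matters only if the seller may not price edges. Let $\TREV$ be the best revenue when each buyer is offered an entry fee and personal item prices.

\begin{theorem}\label{thm:tariff}
For any number of buyers, $\REV\le(80d+96k)\,\TREV$.
\end{theorem}

In Section \ref{sec:lower} we show that the ratio is $\Omega(k)$ for polynomial-time mechanisms unless $\mathsf{NP}\subseteq\mathsf{BPP}$, that it is $\Omega(k/\log k)$ for sequential mechanisms, and that the term $d$ in Theorem \ref{thm:tariff} is needed. We do not close the $\log k$ gap for sequential mechanisms with unlimited computation.

The proof is organized as follows. As in \cite{bateni}, we split each feature into a core and a tail. The reduction of \cite{bateni} would next let the seller price the features freely. Here that gives her too much power, because a buyer who receives an edge also receives all edges inside it. The revenue from free feature prices can be $\Omega(k)$ times the true optimum for a single buyer (Section \ref{sec:single}). We therefore allow only \emph{monotone} prices, under which a larger edge never costs less, and prove that the decomposition survives this restriction. We then recover the tail with edge prices and the core with entry fees. Both steps work for every set of remaining items, which lets us combine the buyers at a loss of $O(k)$.

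Two of the lemmas may be useful elsewhere.
\begin{itemize}
\item Any menu of lotteries can be rounded to monotone edge prices with one shared random number. The loss is a constant that does not depend on how the edges are nested (Lemma \ref{lem:round}).
\item Entry fees recover the core even though the buyer's surplus need not be subadditive or concentrated. We replace the usual concentration argument by the van den Berg--Kesten--Reimer inequality (Lemma \ref{lem:fee}).
\end{itemize}

\section{Preliminaries}
There is a set $M$ of $m$ indivisible items and there are $n$ risk-neutral, quasi-linear buyers. For $c\in\mathbb{R}^M$ and $S\subseteq M$ we write $c(S)=\sum_{j\in S}c_j$.

\begin{definition}
Buyer $i$ has a nonempty family $E_i$ of distinct nonempty subsets of $M$, called \emph{edges}, and a finite nonempty set $A_i$ of \emph{clauses}. His type $t_i$ consists of a random vector $t_{ie}=(t_{ie}^{\alpha})_{\alpha\in A_i}$ with nonnegative entries for each $e\in E_i$. All the vectors $t_{ie}$ are mutually independent. His valuation is
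$$v_i(S)=\max_{\alpha\in A_i}\ \sum_{e\in E_i,\ e\subseteq S}t_{ie}^{\alpha}.$$
The \emph{weight} of edge $e$ is $w_{ie}=\max_\alpha t_{ie}^\alpha$. The \emph{rank} $k$ is the largest size of an edge, and the \emph{degree} $d$ is the largest number of edges of one buyer that share an item.
\end{definition}

Note that $v_i(S)\ge w_{ie}$ if $e\subseteq S$, and that $v_i(S)$ does not depend on $t_{ie}$ if $e\not\subseteq S$. The model of \cite{eden} is the special case in which the clauses are the sets $T$ of a downward-closed family and $t_{ie}^T=w_{ie}\one[e\subseteq T]$. As in \cite{eden}, distributions have finite support. We drop the index $i$ when one buyer is under discussion.

\begin{definition}
A price vector $\pi\in\mathbb{R}_{\ge0}^{E_i}$ is \emph{monotone} if $\pi_e\le\pi_{e'}$ whenever $e\subseteq e'$.
\end{definition}

A \emph{sequential} mechanism visits the buyers in the order $1,\dots,n$ and settles the allocation and payment of each buyer during his visit. We write $R_i$ for the set of items that remain when buyer $i$ is visited and $X$ for the set of all items sold. The set $R_i$ is independent of $t_i$. In the formats below, the offer to buyer $i$ depends only on $i$ and $R_i$. He takes his best option or leaves, and, as is customary, breaks ties toward the larger payment. These mechanisms are deterministic, dominant-strategy truthful, and ex post individually rational.
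\begin{itemize}
\item $\REV$: The optimal revenue of a randomized, Bayesian incentive compatible, interim individually rational mechanism. It need not be sequential.
\item $\EREV$: The optimal revenue of sequential \emph{edge menus}. Buyer $i$ sees a price for each $e\in E_i$ with $e\subseteq R_i$, and may buy at most one of these sets.
\item $\TREV$: The optimal revenue of sequential \emph{two-part tariffs}. Buyer $i$ sees an entry fee and item prices. If he pays the fee, he may buy any subset of $R_i$.
\item $\AREV$: The same as $\TREV$, except that one vector of item prices is fixed in advance for everyone. Thus $\AREV\le\TREV$.
\item $\BREV$: For one buyer, $\max_f f\cdot\Pr[v(M)\ge f]$.
\end{itemize}

\section{The Core Decomposition over Edges}
We begin by choosing, for each edge, the threshold that separates its core from its tail. The thresholds are set so that each buyer and each item sees at most one edge in the tail in expectation.

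\begin{lemma}\label{lem:thresholds}
There are nonnegative numbers $\tau_i$, $y_j$, and $q_{ie}$ such that, with $\theta_{ie}=\tau_i+y(e)$,
\begin{gather}
\Pr[w_{ie}>\theta_{ie}]\le q_{ie}\le\Pr[w_{ie}\ge\theta_{ie}]\quad\text{for all }i,e,\label{eq:q}\\
\sum_{e\in E_i}q_{ie}\le1\quad\text{for all }i,\qquad \sum_i\sum_{e\in E_i,\,e\ni j}q_{ie}\le 1\quad\text{for all }j,\label{eq:load}\\
\sum_{i,e}q_{ie}\theta_{ie}=\sum_i\tau_i+y(M).\label{eq:slack}
\end{gather}
\end{lemma}
\begin{proof}
Take a variable $x_{iez}\in[0,\Pr[w_{ie}=z]]$ for each $z$ in the support of $w_{ie}$, and put $q_{ie}=\sum_z x_{iez}$. Maximize $\sum z\,x_{iez}$ subject to \eqref{eq:load}, and let $\tau_i$ and $y_j$ be optimal dual variables of these constraints. By complementary slackness, $x_{iez}$ is at its upper bound if $z>\theta_{ie}$ and is zero if $z<\theta_{ie}$. This gives \eqref{eq:q}. Every constraint with a positive dual variable is tight, which gives \eqref{eq:slack}.
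\end{proof}

We fix these numbers and use the following notation.
\begin{itemize}
\item $\Lambda$: The sum $\sum_i\tau_i+y(M)$.
\item $\bar v_i$: The valuation obtained from $v_i$ by replacing each $t_{ie}^\alpha$ with $\bar t_{ie}^{\,\alpha}=\min\{t_{ie}^\alpha,\theta_{ie}\}$.
\item $\lambda(t)$: For a type profile $t$, a maximizer of $\sum_{i,S}\lambda_{iS}\bar v_i(S)$ subject to $\lambda\ge0$, $\sum_S\lambda_{iS}\le1$ for all $i$, and $\sum_i\sum_{S\ni j}\lambda_{iS}\le1$ for all $j$.
\item $\CORE$: The expectation of $\sum_{i,S}\lambda_{iS}(t)\,\bar v_i(S)$.
\item $\TAIL_i$: The maximum of $\sum_{e\in E_i}\pi_e\min\{q_{ie},\Pr[w_{ie}\ge\pi_e]\}$ over monotone $\pi$. We put $\TAIL=\sum_i\TAIL_i$.
\item $\xi_{ie}$: The excess $\max\{w_{ie}-\theta_{ie},0\}$ of edge $e$.
\item $e_i^*$: The edge of buyer $i$ with the largest excess, with ties broken in a fixed order.
\item $\Xi_i$: The sum of $\xi_{ie}$ over $e\ne e_i^*$.
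\end{itemize}
The maximum in $\TAIL_i$ is attained with prices in the finite set $V_i$ that consists of $0$ and all possible weights of buyer $i$. Indeed, rounding each price up to $V_i$, or down to $\max V_i$ if it is larger, preserves monotonicity and decreases no term.

Lemma \ref{lem:small} charges the thresholds and the non-favorite excesses to the tail. Lemma \ref{lem:round} extracts monotone prices from an arbitrary menu. Lemma \ref{lem:decomp} combines the two into a bound on $\REV$.

\begin{lemma}\label{lem:small}
$\Lambda\le\TAIL$, and $\E[\Xi_i]\le\TAIL_i$ for every $i$.
\end{lemma}
\begin{proof}
The prices $(\theta_{ie})_e$ are monotone, so the first claim follows from \eqref{eq:q} and \eqref{eq:slack}.

Fix a buyer and a number $z>0$. The prices $\theta_e+z$ are monotone, and $\Pr[w_e\ge\theta_e+z]\le q_e$ by \eqref{eq:q}. Hence
$$z\sum_{e}\Pr[\xi_e\ge z]\le\sum_e(\theta_e+z)\Pr[w_e\ge\theta_e+z]\le\TAIL_i.$$
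If $\xi_e=z$ and $e\neq e^*$, then another edge has excess at least $z$. By independence,
$$\E\big[\xi_e\one[e\ne e^*]\big]\le\sum_{z>0}\Pr[\xi_e=z]\cdot z\sum_{e'\ne e}\Pr[\xi_{e'}\ge z]\le q_e\,\TAIL_i.$$
We sum over $e$ and use \eqref{eq:load}.
\end{proof}

An \emph{option} is a pair $(S,p)$ of a random set $S\subseteq M$ and a price $p\ge0$. Given a finite menu of options that includes $(\emptyset,0)$, define
$$u_e(z)=\max_{(S,p)}\big(z\Pr[e\subseteq S]-p\big).$$
This is the utility of a single-minded buyer who has value $z$ for the set $e$.

\begin{lemma}\label{lem:round}
For every such menu and every $H>0$, there is a random monotone price vector $\pi$ such that for all edges $e$ and all $0<z\le H$,
$$u_e(2z)-2u_e(z)\le4\,\E\big[\pi_e\one[\pi_e\le z]\big].$$
\end{lemma}
\begin{proof}
For $z>0$ let $G_e(z)=u_e(z)/z=\max_{(S,p)}(\Pr[e\subseteq S]-p/z)$. This function is continuous and nondecreasing, with values in $[0,1]$. If $e\subseteq e'$, then $G_e\ge G_{e'}$.

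Draw one uniform number $U\in[0,1]$ for all edges, and let $Q_e=\inf\{z>0:G_e(z)\ge U\}$, where $\inf\emptyset=\infty$. Then $Q_e\le Q_{e'}$ whenever $e\subseteq e'$, and $\Pr[Q_e\le z]=G_e(z)$ for $z>0$. Therefore
$$u_e(2z)-2u_e(z)=2z\big(G_e(2z)-G_e(z)\big)=2z\Pr[z<Q_e\le2z].$$
The vector $\pi_e=\min\{Q_e/2,H\}$ is monotone. On the event $z<Q_e\le2z$ we have $\pi_e=Q_e/2\le z$ and $2z<4\pi_e$. The claim follows.
\end{proof}

\begin{lemma}[Core decomposition]\label{lem:decomp}
$\REV\le2\,\CORE+6\,\TAIL$.
\end{lemma}
\begin{proof}
Fix a Bayesian incentive compatible, interim individually rational mechanism and a buyer $i$. Each report gives him a random set and an expected payment, where the randomness is over the other buyers and the mechanism. If some expected payment is negative, raise all his payments by the same amount so that the least one is zero. This preserves incentives and increases the revenue. It also preserves individual rationality, since every type can choose the report with payment zero.

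These options and $(\emptyset,0)$ form a finite menu in which every type weakly prefers its own option. Let $u_e$ and $\pi$ be as in Lemma \ref{lem:round}, with $H$ larger than all weights and with $\pi$ independent of the type.

Fix a type and its option $(S,p)$, and put $B=\E_S[\bar v(S)]+\Xi$. We claim that
\begin{equation}\label{eq:pay}
p\le2B+4\,\E_\pi\Big[\sum_e\pi_e\one[w_e\ge\pi_e,\ w_e>\theta_e]\Big].
\end{equation}
If no edge has positive excess, then $v=\bar v$, and individual rationality gives $p\le B$.

Otherwise let $z=w_{e^*}>\theta_{e^*}$ and $x=\Pr[e^*\subseteq S]$. Since $t_e^\alpha\le\bar t_e^{\,\alpha}+\xi_e$, every set $T$ satisfies
$$z\one[e^*\subseteq T]\le v(T)\le z\one[e^*\subseteq T]+\bar v(T)+\Xi.$$
By the left inequality, the utility of this type is at least $u_{e^*}(z)$. By the right one, it is at most $zx+B-p$. Moreover, $u_{e^*}(2z)\ge2zx-p$, because $(S,p)$ is on the menu. Hence
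$$u_{e^*}(2z)-2u_{e^*}(z)\ge(2zx-p)-2(zx+B-p)=p-2B,$$
and Lemma \ref{lem:round} gives \eqref{eq:pay}.

Now take the expectation of \eqref{eq:pay} over the type. For each fixed $\pi$ we have $\Pr[w_e\ge\pi_e,\,w_e>\theta_e]\le\min\{q_e,\Pr[w_e\ge\pi_e]\}$, so the last term contributes at most $4\,\TAIL_i$. By Lemma \ref{lem:small}, buyer $i$ pays at most $2\,\E[\bar v_i(S_i)]+6\,\TAIL_i$ in expectation, where $S_i$ is the set he receives. For each profile $t$, the numbers $\Pr[S_i=S\mid t]$ are feasible for the program that defines $\lambda(t)$. Thus $\sum_i\E[\bar v_i(S_i)]\le\CORE$.
\end{proof}

\section{A Single Buyer}\label{sec:single}
In this section we fix one buyer and a set $R$ of available items. We first show that monotone prices can be collected by an edge menu, and then that the core can be collected by an entry fee. Taking $R=M$ will prove Theorem \ref{thm:single}.

\begin{lemma}\label{lem:menu}
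Let $\pi$ be monotone, and let $0\le r_e\le\Pr[w_e\ge\pi_e]$ with $\sum_e r_e\le1$. Let
$$Y=\max\{v(e):e\in E,\ e\subseteq R,\ v(e)\ge\pi_e\},$$
where an empty maximum is $0$. Suppose $s\ge0$ satisfies $\Pr[Y\ge s]\ge\gamma$ and $\Pr[Y\le s]\ge\gamma$. Then the edge menu with prices $\max\{\pi_e,s\}$ earns at least $\gamma\sum_{e\subseteq R}r_e\pi_e$. In particular, a median of $Y$ gives $\gamma=1/2$.
\end{lemma}
\begin{proof}
If $Y\ge s>0$, then some edge has nonnegative utility, so the buyer pays at least $s$.

For each edge $e\subseteq R$ with $\pi_e>s$, let $Y_e$ be the maximum in the definition of $Y$ restricted to the edges that do not contain $e$. Then $Y_e\le Y$, and $Y_e$ is independent of $t_e$. Hence the event
$$\mathcal{F}_e=\{w_e\ge\pi_e,\ Y_e\le s\}$$
has probability at least $\gamma r_e$.

On $\mathcal F_e$ the edge $e$ has nonnegative utility, and every edge that does not contain $e$ has nonpositive utility. If the best utility is positive, the buyer purchases a superset of $e$ and pays at least $\pi_e$ by monotonicity. If it is zero, he pays at least $\pi_e$ by the tie-breaking rule.

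The events $\mathcal F_e$ are contained in $\{Y\ge s\}$, and they are disjoint. To see the latter, name two distinct edges $e,e'$ so that $e$ does not contain $e'$. On $\mathcal F_e$ we have $Y_{e'}\ge v(e)\ge\pi_e>s$, so $\mathcal F_{e'}$ fails. Thus the payment is at least $s\one[Y\ge s]+\sum_e(\pi_e-s)\one[\mathcal F_e]$, and its expectation is at least
$$\gamma\Big(s+\sum_{e\subseteq R}r_e\max\{\pi_e-s,0\}\Big)\ge\gamma\sum_{e\subseteq R}r_e\pi_e,$$
where we used $\sum_e r_e\le1$.
\end{proof}

For the core we need the following inequality, conjectured by van den Berg and Kesten and proved by Reimer.

\begin{theorem}[Reimer \cite{reimer}]\label{thm:bkr}
Let $\mathcal A,\mathcal B$ be events in a finite product probability space. Let $\mathcal A\,\square\,\mathcal B$ be the set of outcomes $\omega$ for which there are disjoint sets of coordinates $K,L$ such that every outcome agreeing with $\omega$ on $K$ lies in $\mathcal A$, and every outcome agreeing with $\omega$ on $L$ lies in $\mathcal B$. Then $\Pr[\mathcal A\,\square\,\mathcal B]\le\Pr[\mathcal A]\Pr[\mathcal B]$.
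\end{theorem}

Given item prices $c\ge0$, define
$$g=\max_{S\subseteq R}\big(\bar v(S)-c(S)\big),\qquad\rho(R)=\max_{f\ge0}f\cdot\Pr[g\ge f].$$
Since $v\ge\bar v$, a tariff with item prices $c$ and the maximizing fee $f$ collects at least $\rho(R)$ in expected fees.

\begin{lemma}\label{lem:fee}
There is a function $Z\ge0$ of the buyer's type with $\E[Z]\le2\rho(R)$ such that, for every type and every $S\subseteq R$,
$$\bar v(S)\le\tau+y(S)+2c(S)+2Z.$$
\end{lemma}
\begin{proof}
For $F\subseteq E$, let $g_F$ be the value of $g$ after setting $t_e=0$ for all $e\notin F$. Then $0\le g_F\le g$, and $g_F$ depends only on the coordinates in $F$. Define
$$Z=\max_{F\subseteq E}\min\{g_F,\,g_{E\setminus F}\}.$$
If $Z>z$, then the coordinates in some $F$ certify that $g>z$, and so do the coordinates in $E\setminus F$. By Theorem \ref{thm:bkr},
$$\Pr[Z>z]\le\Pr[g>z]^2\le\min\{1,\rho(R)^2/z^2\}.$$
Integrating over $z>0$ gives $\E[Z]\le2\rho(R)$.

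Now fix a type, a set $S\subseteq R$, and a clause $\alpha$ that attains $\bar v(S)$. The numbers $\bar t_e^{\,\alpha}$ for $e\subseteq S$ sum to $\bar v(S)$, and each is at most $\theta_e\le\tau+y(S)$. Put them one at a time on the lighter of two piles. At the end the piles differ by at most $\tau+y(S)$, so each weighs at least $(\bar v(S)-\tau-y(S))/2$. Taking $F$ to be the edges of one pile, we get
$$Z\ge\tfrac12\big(\bar v(S)-\tau-y(S)\big)-c(S).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
Take $R=M$ and $c=0$. Then $g=\bar v(M)$ and $\rho(M)\le\BREV$. Lemma \ref{lem:fee} gives $\CORE=\E[\bar v(M)]\le\Lambda+4\,\BREV$. By Lemmas \ref{lem:small} and \ref{lem:decomp},
\begin{equation}\label{eq:single}
\REV\le8\,\TAIL+8\,\BREV.
\end{equation}
Lemma \ref{lem:menu}, applied to the prices that attain $\TAIL$ with $r_e=\min\{q_e,\Pr[w_e\ge\pi_e]\}$, gives $\TAIL\le2\,\EREV$.
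\end{proof}

The following example shows why we insisted on monotone prices. Take one clause and a chain of edges $e_1\supset\dots\supset e_k$, where $e_\ell$ has weight $2^\ell$ with probability $2^{-\ell}$ and weight $0$ otherwise. Selling the features as separate goods would earn $k$. Under monotone prices, let $\ell$ be the least index with $\pi_{e_\ell}\le2^\ell$. Earlier edges earn nothing and later edges cost at most $2^\ell$, so $\TAIL\le2$. A bundle price in $[2^\ell,2^{\ell+1})$ sells with probability at most $2^{1-\ell}$, so $\BREV\le4$. By \eqref{eq:single}, the optimal revenue is at most $48$ for every $k$.

\section{Multiple Buyers}\label{sec:multi}
With several buyers, selling an item destroys the edges of later buyers that contain it. We make the price of the item pay for this loss. The same accounting serves both the tail and the core.

\begin{lemma}\label{lem:account}
Let $b_{ie}\ge0$ be fixed numbers with sum $W$, and let $a_j=\sum_i\sum_{e\in E_i,\,e\ni j}b_{ie}$. Then $a(M)\le kW$, and in every run of a sequential mechanism,
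$$\sum_i\sum_{e\in E_i,\,e\subseteq R_i}b_{ie}\ge W-a(X).$$
\end{lemma}
\begin{proof}
Each $b_{ie}$ is counted $|e|\le k$ times in $a(M)$. If $e\not\subseteq R_i$, then $e$ meets $X$, so $b_{ie}$ is counted in $a(X)$.
\end{proof}

\subsection{The Tail}
Let $(\pi_{ie})_e$ attain $\TAIL_i$, and let $r_{ie}=\min\{q_{ie},\Pr[w_{ie}\ge\pi_{ie}]\}$. Let $a^T$ be the vector of Lemma \ref{lem:account} for $b_{ie}=r_{ie}\pi_{ie}$, whose sum is $\TAIL$. By \eqref{eq:load}, we have $\sum_e r_{ie}\le1$ for every $i$, and
\begin{equation}\label{eq:cost}
\sum_{i,e}r_{ie}\,c(e)\le c(M)\qquad\text{for all item prices }c\ge0.
\end{equation}

\begin{proposition}\label{prop:tail}
$\TAIL\le4(k+1)\,\EREV$.
\end{proposition}
\begin{proof}
Let $c=a^T/(2k)$, so that $c(M)\le\TAIL/2$. Put
$$\pi'_{ie}=\max\{\pi_{ie},c(e)\},\qquad r'_{ie}=r_{ie}\one[\pi_{ie}\ge c(e)].$$
The prices $\pi'_i$ are monotone, $r'_{ie}\le\Pr[w_{ie}\ge\pi'_{ie}]$, and $r'_{ie}\pi'_{ie}\ge r_{ie}\pi_{ie}-r_{ie}c(e)$. Offer buyer $i$ the menu of Lemma \ref{lem:menu} for $\pi'_i$, $r'_i$, and $R_i$, with $\gamma=1/2$. Let $P$ be the expected revenue.

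Since $R_i$ is independent of $t_i$, the lemma applies conditionally on $R_i$. Together with Lemma \ref{lem:account} and \eqref{eq:cost}, it gives
$$P/\gamma\ge\E\Big[\sum_i\sum_{e\subseteq R_i}r'_{ie}\pi'_{ie}\Big]\ge\TAIL-\E[a^T(X)]-c(M).$$
A buyer who purchases $e$ pays at least $c(e)$, so $\E[a^T(X)]=2k\,\E[c(X)]\le2kP$. Hence
\begin{equation}\label{eq:gamma}
\TAIL\le(4k+2/\gamma)P,
\end{equation}
which is the claim.
\end{proof}

\subsection{The Core}
\begin{proposition}\label{prop:core}
$\CORE\le2\,\TAIL+8k\,\AREV$.
\end{proposition}
\begin{proof}
For each profile $t$, buyer $i$, and set $S$, fix a clause $\alpha(i,S,t)$ that attains $\bar v_i(S)$. Define
$$b_{ie}=\E_t\Big[\sum_{S\supseteq e}\lambda_{iS}(t)\,\bar t_{ie}^{\,\alpha(i,S,t)}\Big].$$
These numbers sum to $\CORE$. Let $a^C$ be the corresponding vector of Lemma \ref{lem:account}.

Fix any item prices $c\ge0$, a buyer $i$, and a set $R$. Applying Lemma \ref{lem:fee} to the sets $S\cap R$, we get
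\begin{align*}
\sum_{e\subseteq R}b_{ie}&\le\E_t\Big[\sum_S\lambda_{iS}(t)\,\bar v_i(S\cap R)\Big]\\
&\le\tau_i+\E_t\Big[\sum_S\lambda_{iS}(t)\big(y(S)+2c(S)\big)\Big]+4\rho_i(R).
\end{align*}
This is an inequality between numbers that holds for every $R$, so we may substitute the set $R_i$ from any run. By the item constraints on $\lambda(t)$, the middle terms sum over $i$ to at most $y(M)+2c(M)$. Lemma \ref{lem:account} now shows that in every run,
\begin{equation}\label{eq:run}
\CORE-a^C(X)\le\Lambda+2c(M)+4\sum_i\rho_i(R_i).
\end{equation}

Post the item prices $c=a^C/(4k)$, so that $c(M)\le\CORE/4$, and charge buyer $i$ the fee that attains $\rho_i(R_i)$. The expected revenue $P$ is at least $\E[c(X)]+\sum_i\E[\rho_i(R_i)]$. Taking expectations in \eqref{eq:run} gives
$$\CORE/2\le\Lambda+4k\,\E[c(X)]+4\sum_i\E[\rho_i(R_i)]\le\Lambda+4kP.$$
Finally, $\Lambda\le\TAIL$ by Lemma \ref{lem:small}.
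\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:decomp} and Proposition \ref{prop:core} give
\begin{equation}\label{eq:almost}
\REV\le10\,\TAIL+16k\,\AREV,
\end{equation}
and Proposition \ref{prop:tail} completes the proof.
\end{proof}

\subsection{Computing the Prices}
Here the input lists the edges, the support vectors of each $t_{ie}$, and their probabilities, all as rational numbers. A buyer may still have exponentially many types. We use the fact that a maximum-weight closed set in a directed graph, with vertex weights of either sign, can be found by one minimum cut \cite{picard}.

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Let $N=n+m+\sum_i|E_i|$. The linear program of Lemma \ref{lem:thresholds} has polynomial size.

\emph{The tail.} A monotone vector with values in $V_i$ corresponds to the set of pairs $(e,z)$ with $z\in V_i\setminus\{0\}$ and $z\le\pi_e$. These are exactly the sets of pairs that are closed under decreasing $z$ and enlarging $e$. Give $(e,z)$ a weight equal to the change in the term of $e$ in $\TAIL_i$ when its price rises to $z$ from the preceding element of $V_i$. A maximum-weight closed set then yields $\pi_i$ and $\TAIL_i$ exactly.

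It remains to choose the floor $s$ at each visit. We take the median of a constant number of fresh samples of $Y$. With probability at least $3/4$, both $\Pr[Y\ge s]$ and $\Pr[Y\le s]$ are at least $1/3$. So the conclusion of Lemma \ref{lem:menu} holds in expectation with $\gamma=1/4$. By \eqref{eq:gamma}, the revenue $P_1$ of these edge menus satisfies $\TAIL\le(4k+8)P_1$.

\emph{The core.} For a fixed clause, maximizing $\sum_{e\subseteq S}\bar t_e^{\,\alpha}-c(S)$ over $S\subseteq R$ is a closure problem in which each edge forces its items. Trying all clauses answers a demand query for $\bar v_i$, and in the same way for $v_i$. Hence we can evaluate $g$. We can also compute a solution $\lambda(t)$ of polynomial support by the ellipsoid method, since demand queries separate the dual program \cite{ns}. We take this solution as the definition of $\lambda(t)$.

Every threshold is at most $\Lambda\le\TAIL$. Thus $g\in[0,N\,\TAIL]$, and each $a^C_j$ is the mean of a computable random variable in the same interval. With $N^4$ samples we obtain an estimate $\hat a$ whose error $\eta=\sum_j|\hat a_j-a_j^C|$ satisfies $\E[\eta]\le\TAIL$. We post $c=\hat a/(4k)$.

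At each visit we choose the empirically best fee on $O(N^4)$ fresh samples of $g$. By the Dvoretzky--Kiefer--Wolfowitz inequality, the expected uniform error of the empirical distribution function is at most $1/(2N^2)$. So the expected fee revenue is at least $\rho_i(R_i)-\TAIL/n$. We also have $a^C(X)\le4k\,c(X)+\eta$ and $2c(M)\le(\CORE+\eta)/2$. By \eqref{eq:run}, the revenue $P_2$ of these tariffs satisfies
$$\CORE/2\le\Lambda+\tfrac32\TAIL+4\,\TAIL+4kP_2,\qquad\text{and so}\qquad\CORE\le13\,\TAIL+8kP_2.$$

Lemma \ref{lem:decomp} now gives $\REV\le128(k+2)P_1+16kP_2$. We run one of the two mechanisms, chosen by a fair coin.
\end{proof}

\section{Two-Part Tariffs}
We now replace the edge menus by item prices. The tool is the partition lemma of Eden et al., whose short proof we include. Its loss of $d$ adds to the loss of $k$ rather than multiplying it.

\begin{lemma}[Eden et al.\ \cite{eden}]\label{lem:partition}
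Each $E_i$ can be partitioned into $d$ possibly empty classes so that every edge $e$ has an item $j(e)\in e$ that lies in no other edge of its class.
\end{lemma}
\begin{proof}
Take an inclusion-minimal subfamily with the same union as the whole family. By minimality, each of its edges has such an item. Removing the subfamily lowers every positive degree, so no edge is left after $d$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tariff}]
By \eqref{eq:almost}, it suffices to prove $\TAIL\le8(d+k)\,\TREV$. Let $\pi$, $r$, and $a^T$ be as in Section \ref{sec:multi}. Put $c=a^T/(4k)$, so that $c(M)\le\TAIL/4$.

Consider a buyer and an available set $R$. Choose the class $C$ that maximizes $\sum_{e\in C,\,e\subseteq R}r_e(\pi_e/2-c(e))$. Start from the item prices $c$, and add $\pi_e/2$ to the price of $j(e)$ for each $e\in C$. Call the result $c'$. Then $c'(e)=c(e)+\pi_e/2$ for $e\in C$. Let $Y=\max_{S\subseteq R}(v(S)-c'(S))$, and let the entry fee $s$ be a median of $Y$.

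Call $e\in C$ \emph{good} if $e\subseteq R$ and $\pi_e/2>c(e)+s$. For a good edge $e$, let $Y_e$ be the maximum above restricted to sets that do not contain $e$, and let $\mathcal F_e=\{w_e\ge\pi_e,\ Y_e\le s\}$. Since $Y_e\le Y$ and $Y_e$ is independent of $t_e$, we have $\Pr[\mathcal F_e]\ge r_e/2$.

On $\mathcal F_e$ the set $e$ has surplus larger than $s$, so the buyer enters and purchases a superset of $e$. These events are disjoint, because $e$ contains no other edge $e'$ of $C$, and hence $Y_{e'}>s$ on $\mathcal F_e$. The expected payment is therefore at least
\begin{align*}
\frac s2+\frac12\sum_{e\text{ good}}r_e\frac{\pi_e}2
&\ge\frac s2+\frac12\sum_{e\in C,\,e\subseteq R}r_e\Big(\frac{\pi_e}2-c(e)-s\Big)\\
&\ge\frac1{2d}\sum_{e\in E,\,e\subseteq R}r_e\Big(\frac{\pi_e}2-c(e)\Big).
\end{align*}

Let $P$ be the expected revenue when every buyer is treated in this way. Since $c'\ge c$, we have $\E[a^T(X)]\le4kP$. Lemma \ref{lem:account} and \eqref{eq:cost} give
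$$2dP\ge\tfrac12\big(\TAIL-\E[a^T(X)]\big)-c(M)\ge\TAIL/4-2kP,$$
as required.
\end{proof}

\section{Lower Bounds}\label{sec:lower}
Finally, we show that the dependence on the parameters is needed. The first two bounds rest on the following results.

\begin{theorem}[Fotakis, Platanos, and Tolias \cite{fpt}]\label{thm:fpt}
There are instances in which buyers arrive in a fixed order, buyer $i$ wants a fixed set of at most $k$ items and has an independent value in $\{0,h_i\}$ for it, and every online algorithm obtains an $O(\log k/k)$ fraction of the expected optimal welfare.
\end{theorem}

\begin{theorem}[Lee, Svensson, and Thiery \cite{lst}]\label{thm:lst}
Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, for every $\varepsilon>0$ and all sufficiently large $k$, $k$-dimensional matching cannot be approximated within a factor $k/(12+\varepsilon)$ in polynomial time.
\end{theorem}

\begin{proposition}
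Already for $d=1$, the worst-case ratio of sequential individually rational mechanisms is $\Omega(k/\log k)$. Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, the worst-case ratio of polynomial-time individually rational mechanisms, sequential or not, is $\Omega(k)$.
\end{proposition}
\begin{proof}
Give buyer $i$ a single edge with weight in $\{0,h_i\}$. Consider the mechanism that serves a best packing of the buyers who report a positive value, and charges each winner $h_i$. It is truthful, so $\REV$ equals the expected optimal welfare. On the other hand, the revenue of any individually rational mechanism is at most its own expected welfare.

A sequential mechanism, together with the responses of the buyers, is an online algorithm. So Theorem \ref{thm:fpt} gives the first claim.

For the second, create a buyer of deterministic value $1$ for each edge of a $k$-dimensional matching instance. A mechanism with ratio $\beta$ outputs a matching whose expected size is at least $1/\beta$ times the optimum. The best of polynomially many runs is a $2\beta$-approximation with high probability. Theorem \ref{thm:lst} is proved by a gap reduction and so applies to randomized algorithms, which gives $\beta=\Omega(k)$.
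\end{proof}

The last bound uses weights on separated scales, like the examples of \cite{eden} against selling separately and bundling.

\begin{proposition}
For every $d$ there is an instance with one buyer, rank $2$, and degree $d$ in which $\REV\ge(d/7)\,\TREV$.
\end{proposition}
\begin{proof}
Take one clause and the complete graph on $d+1$ items. Number its edges $1,\dots,K$, where $K=d(d+1)/2$. For a large $L\ge4$, edge $\ell$ has weight $L^\ell$ with probability $L^{-\ell}$ and weight $0$ otherwise. The edge menu with prices $L^\ell$ earns $K-o(1)$ as $L\to\infty$.

A tariff consists of $d+2$ numbers, and every payment is a sum of some of them. The intervals $I_\ell=(L^{\ell-1/2},2L^\ell]$ are disjoint, so at most $d+2$ of them contain one of these numbers. With probability at most $L^{-\ell}$, the last edge of positive weight is $\ell$. In this case the payment is at most $2L^\ell$, and it is at most $(d+2)L^{\ell-1/2}$ if $I_\ell$ contains none of the numbers. Hence $\TREV\le2(d+2)+K(d+2)/\sqrt L$. Since $K/(2(d+2))\ge d/6$, the claim holds for large $L$.
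\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{abdr} I. Abraham, M. Babaioff, S. Dughmi, and T. Roughgarden. Combinatorial auctions with restricted complements. In \emph{EC}, 2012.
\bibitem{bilw} M. Babaioff, N. Immorlica, B. Lucier, and S. M. Weinberg. A simple and approximately optimal mechanism for an additive buyer. In \emph{FOCS}, 2014.
\bibitem{bateni} M. Bateni, S. Dehghani, M. Hajiaghayi, and S. Seddighin. Revenue maximization for selling multiple correlated items. In \emph{ESA}, 2015.
\bibitem{cdgm} Y. Cai, N. R. Devanur, K. Goldner, and R. P. McAfee. Simple and approximately optimal pricing for proportional complementarities. In \emph{EC}, 2019.
\bibitem{cdw} Y. Cai, N. R. Devanur, and S. M. Weinberg. A duality based unified approach to Bayesian mechanism design. In \emph{STOC}, 2016.
\bibitem{coz} Y. Cai, A. Oikonomou, and M. Zhao. Computing simple mechanisms: Lift-and-round over marginal reduced forms. In \emph{STOC}, 2022.
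\bibitem{cz} Y. Cai and M. Zhao. Simple mechanisms for subadditive buyers via duality. In \emph{STOC}, 2017.
\bibitem{chms} S. Chawla, J. D. Hartline, D. L. Malec, and B. Sivan. Multi-parameter mechanism design and sequential posted pricing. In \emph{STOC}, 2010.
\bibitem{cm} S. Chawla and J. B. Miller. Mechanism design for subadditive agents via an ex ante relaxation. In \emph{EC}, 2016.
\bibitem{ctt} S. Chawla, Y. Teng, and C. Tzamos. Buy-many mechanisms are not much better than item pricing. In \emph{EC}, 2019.
\bibitem{dgssw} N. R. Devanur, K. Goldner, R. R. Saxena, A. Schvartzman, and S. M. Weinberg. Optimal mechanism design for single-minded agents. In \emph{EC}, 2020.
\bibitem{dfkl} P. D\"utting, M. Feldman, T. Kesselheim, and B. Lucier. Prophet inequalities made easy: Stochastic optimization by pricing non-stochastic inputs. In \emph{FOCS}, 2017.
\bibitem{eden} A. Eden, M. Feldman, O. Friedler, I. Talgam-Cohen, and S. M. Weinberg. A simple and approximately optimal mechanism for a buyer with complements. In \emph{EC}, 2017. arXiv:1612.04746.
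\bibitem{mph} U. Feige, M. Feldman, N. Immorlica, R. Izsak, B. Lucier, and V. Syrgkanis. A unifying hierarchy of valuations with complements and substitutes. In \emph{AAAI}, 2015.
\bibitem{fgl} M. Feldman, N. Gravin, and B. Lucier. Combinatorial auctions via posted prices. In \emph{SODA}, 2015.
\bibitem{fedex} A. Fiat, K. Goldner, A. R. Karlin, and E. Koutsoupias. The FedEx problem. In \emph{EC}, 2016.
\bibitem{fpt} D. Fotakis, C. Platanos, and T. Tolias. A nearly tight lower bound for matroid intersection prophet inequalities. arXiv:2609.20696, 2026.
\bibitem{isw} N. Immorlica, S. Singla, and B. Waggoner. Prophet inequalities with linear correlations and augmentations. In \emph{EC}, 2020.
\bibitem{lst} E. Lee, O. Svensson, and T. Thiery. Asymptotically optimal hardness for $k$-set packing and $k$-matroid intersection. arXiv:2409.17831, 2024.
\bibitem{ly} X. Li and A. C.-C. Yao. On revenue maximization for selling multiple independently distributed items. \emph{Proceedings of the National Academy of Sciences}, 110(28), 2013.
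\bibitem{ns} N. Nisan and I. Segal. The communication requirements of efficient allocations and supporting prices. \emph{Journal of Economic Theory}, 129(1), 2006.
\bibitem{picard} J.-C. Picard. Maximal closure of a graph and applications to combinatorial problems. \emph{Management Science}, 22(11), 1976.
\bibitem{reimer} D. Reimer. Proof of the van den Berg--Kesten conjecture. \emph{Combinatorics, Probability and Computing}, 9(1), 2000.
\bibitem{rw} A. Rubinstein and S. M. Weinberg. Simple mechanisms for a subadditive buyer and applications to revenue monotonicity. In \emph{EC}, 2015.
\bibitem{sc} E. Samuel-Cahn. Comparison of threshold stop rules and maximum for independent nonnegative random variables. \emph{Annals of Probability}, 12(4), 1984.
\bibitem{yao} A. C.-C. Yao. An $n$-to-$1$ bidder reduction for multi-item auctions and its applications. In \emph{SODA}, 2015.
\end{thebibliography}

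\end{document}
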